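\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ima}{Im}

\title{Characterizing expansive measures for flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E35, 37B05, 37A35}
\keywords{Expansive measure, surface flow, recurrence, loosely Kronecker flow}

\begin{document}

\begin{abstract}
We determine all the expansive measures of every continuous flow with finitely many singularities on a closed surface. Such a flow has an expansive measure exactly when it has non-trivial recurrence and is not a transitive flow of the torus. Examples show that the hypothesis on the singularities is needed. Without that hypothesis we determine the invariant expansive measures. On any compact metric space, we prove that an ergodic measure which is not loosely Kronecker is expansive if and only if its support contains no singularity, and that the excluded class cannot be reduced.
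\end{abstract}

\maketitle

\section{Introduction}

\noindent
{\em Expansive measures} are a probabilistic counterpart of expansive systems. They were studied for maps by Morales \cite{mo} and by Arbieto and Morales \cite{am}. Carrasco-Olivera and Morales \cite{cm} defined them for flows, using the reparametrizations of Bowen and Walters \cite{bw}. They found several necessary conditions for a measure to be expansive, and deduced that a surface flow with non-trivial recurrence always has some non-expansive measure vanishing along its orbits. This leaves open which measures are expansive, and which flows have one at all.

Some related results are known. A circle homeomorphism has an expansive measure if and only if it is of Denjoy type \cite{mo}. Artigue \cite{a} classified the surface flows which are expansive in Komuro's sense, a condition on all orbits at once which involves no measure. For flows without singularities, Pedrosa, Rego and Trilles \cite{prt} proved that ergodic measures of positive entropy are expansive. Yang \cite{y} studied a rescaled variant for singular flows.

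In this paper we complete the necessary conditions of \cite{cm} to necessary and sufficient ones in three settings. The main one is that of arbitrary measures for surface flows with finitely many singularities, where we assume neither smoothness nor any non-degeneracy. The second is that of invariant measures for arbitrary surface flows. The third is that of ergodic measures on compact metric spaces, where we replace the entropy hypothesis of \cite{prt} by the weakest possible hypothesis on the isomorphism class.

\section{Statement of the results}

\noindent
Throughout, $\phi$ is a continuous flow of a compact metric space $(X,d)$, and {\em measure} means Borel probability measure. Closed surfaces are connected but need not be orientable.

A {\em $\delta$-tracing} is a triple $(x,y,h)$, where $x,y\in X$ and $h:\R\to\R$ is continuous with $h(0)=0$, such that
$$
d(\phi_t(x),\phi_{h(t)}(y))\leq\delta,\qquad\forall t\in\R.
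$$
Let $\Gamma_\delta(x)$ be the set of points $y$ for which such an $h$ exists. It is the projection of a closed subset of $X\times C(\R,\R)$. Hence it is analytic, and so measurable for every measure.

\begin{definition}[\cite{cm}]
A measure $\mu$ is {\em expansive} for $\phi$ if there is $\delta>0$ such that $\mu(\Gamma_\delta(x))=0$ for all $x\in X$.
\end{definition}

This notion does not depend on the compatible metric. Write $\Sing$ and $\Per$ for the sets of singularities and periodic points of $\phi$. By Theorem 2.2 of \cite{cm}, whose labels we keep, an expansive measure $\mu$ satisfies:
\begin{enumerate}
\item[(A1)] $\supp(\mu)\cap\Sing=\emptyset$;
\item[(A2)] $\mu(\Per)=0$;
\item[(A4)] $\mu$ {\em vanishes along the orbits}, that is, every orbit has measure zero.
\end{enumerate}

Let $\Conn$ be the set of points $x$ such that $\phi_t(x)$ converges both as $t\to+\infty$ and as $t\to-\infty$. It consists of the singularities and the orbits connecting them. Let $\Rec^+$ (resp. $\Rec^-$) be the set of points $x\notin\Sing\cup\Per$ with $x\in\omega(x)$ (resp. $x\in\alpha(x)$), and put $\Rec=\Rec^+\cap\Rec^-$. These three sets are Borel and invariant. The flow has {\em non-trivial recurrence} if $\Rec^+\neq\emptyset$, and is {\em transitive} if it has a dense orbit.

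Our main result is the following.

\begin{thm}\label{main}
Let $\phi$ be a continuous flow with finitely many singularities on a closed surface. If $\phi$ is a transitive flow of the torus, then it has no expansive measure. In every other case, a measure $\mu$ is expansive for $\phi$ if and only if
\begin{enumerate}
\item[(B1)] $\supp(\mu)\cap\Conn=\emptyset$;
\item[(B2)] $\mu(\Rec)=1$;
\item[(B3)] $\mu$ vanishes along the orbits.
\end{enumerate}
\end{thm}

Here (B1) strengthens (A1), (B2) strengthens (A2), and (B3) is (A4).

\begin{cor}\label{exist}
A continuous flow with finitely many singularities on a closed surface has an expansive measure if and only if it has non-trivial recurrence and is not a transitive flow of the torus.
\end{cor}

Recurrence remains necessary for much larger singular sets.

\begin{thm}\label{td}
If $\phi$ is a continuous flow of a closed surface and $\Sing$ is totally disconnected, then $\mu(\Rec^+\cup\Rec^-)=1$ for every expansive measure $\mu$. In particular, no such flow of the sphere, the projective plane or the Klein bottle has an expansive measure.
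\end{thm}

\begin{cor}\label{full}
No continuous flow of a closed surface has an expansive measure with full support.
\end{cor}

Every surface flow has a measure of full support vanishing along the orbits: combine non-atomic measures on countably many transverse arcs with the area on the interior of $\Sing$. So Corollary \ref{full} contains Theorem 2.5 of \cite{cm}, on the non-existence of measure-expansive surface flows.

The next examples, constructed in Section \ref{proofs}, show that the hypotheses on $\Sing$ are needed.

\begin{ex}\label{ex1}
There is a non-transitive flow of the torus with countably many singularities and non-trivial recurrence which has no expansive measure. So ``finitely many'' cannot be replaced by ``countably many'' in Theorem \ref{main} or Corollary \ref{exist}.
\end{ex}

\begin{ex}\label{ex2}
There is a $C^\infty$ flow of the sphere with an expansive measure. So Theorem \ref{td} fails for general singular sets.
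\end{ex}

For invariant measures no hypothesis on $\Sing$ is required, and (A1) and (A2) are already sufficient.

\begin{thm}\label{inv}
Let $\phi$ be a continuous flow of a closed surface, other than a transitive flow of the torus without singularities. An invariant measure is expansive for $\phi$ if and only if it satisfies {\rm (A1)} and {\rm (A2)}.
\end{thm}

Our last result is a converse of (A1) on arbitrary spaces. An ergodic flow is {\em loosely Kronecker} if it is isomorphic to a special flow over an irrational rotation with integrable roof (see \cite{orw}), or is carried by one periodic orbit or singularity.

\begin{thm}\label{erg}
Let $\mu$ be an ergodic invariant measure of a continuous flow of a compact metric space. If $\mu$ is not loosely Kronecker, then it is expansive if and only if it satisfies {\rm (A1)}.

Conversely, every aperiodic loosely Kronecker flow is isomorphic to a continuous flow of the torus without singularities, equipped with a non-expansive invariant measure.
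\end{thm}

Loosely Kronecker flows have zero entropy, so this includes the expansivity of the measures considered in \cite{prt}. It also covers systems of zero entropy, such as the Cartesian square of the horocycle flow \cite{r}. The theorem is a short consequence of a criterion of Trilles \cite{t}, a theorem of Kochergin \cite{k} and Theorem \ref{main}.

\section{Preliminaries}

\noindent
The first three lemmas hold on any compact metric space. Call a set {\em thin} if, for every $\delta>0$, it is covered by countably many sets $\Gamma_\delta(x)$. Thin sets are null for every expansive measure, and countable unions of thin sets are thin.

The orbits of $x$ and $y$ are {\em $\delta$-companions} if there is an increasing homeomorphism $k$ of $\R$, not necessarily fixing $0$, with $d(\phi_t(x),\phi_{k(t)}(y))\leq\delta$ for all $t$.

\begin{lemma}\label{comp}
The sets $\Gamma_{2\delta}(\phi_q(x))$, $q\in\mathbb{Q}$, cover all the $\delta$-companions of the orbit of $x$. In particular, every orbit is thin.
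\end{lemma}

\begin{proof}
With $y,k$ as above, let $z=\phi_{k(u)}(y)$. Choose a rational $q$ such that $\phi_{q-u}$ moves no point by more than $\delta$. Then $(\phi_q(x),z,h)$ is a $2\delta$-tracing for $h(t)=k(t+u)-k(u)$.
\end{proof}

\begin{lemma}\label{nbhd}
Every expansive measure satisfies {\rm (B1)}.
\end{lemma}

\begin{proof}
Let $x\in\Conn$ and $\delta>0$. Choose $b>0$ with $d(\phi_t(x),\phi_{\pm b}(x))\leq\delta/2$ whenever $\pm t\geq b$, and put $h(t)=\max\{-b,\min\{t,b\}\}$. Then $(x,y,h)$ is a $\delta$-tracing for all $y$ near $x$. So $\Gamma_\delta(x)$ is a neighborhood of $x$, and $x\notin\supp(\mu)$ if $\mu(\Gamma_\delta(x))=0$.
\end{proof}

Part (a) of the next lemma is a local version of an estimate going back to \cite{bw}; see also \cite{prt}.

\begin{lemma}\label{rigid}
Let $K$ be a compact set without singularities and $0<\theta\leq\frac1{10}$. There is $\delta>0$ such that every $\delta$-tracing $(x,y,h)$ has the following properties.
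\begin{enumerate}
\item[(a)] If $\phi_{h(t)}(y)\in\phi_{[-1,1]}(K)$, then $|h(t+s)-h(t)-s|<\theta$ for $0\leq s\leq1$.
\item[(b)] If $h$ is bounded, then so is the set $\{t:\phi_{h(t)}(y)\in K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $K'=\phi_{[-1,2]}(K)$ has no singularities, so the periods of its periodic points are bounded away from zero. Decreasing $\theta$, we can assume $c=\min_{z\in K'}d(z,\phi_{\pm\theta}(z))>0$. Take $\delta<c/2$ such that $d(u,v)\leq\delta$ implies $d(\phi_s(u),\phi_s(v))<c/2$ for $0\leq s\leq1$.

(a) Put $z_s=\phi_{h(t)+s}(y)\in K'$ and $e(s)=h(t+s)-h(t)-s$. Both $z_s$ and $\phi_{e(s)}(z_s)$ are at distance less than $c/2$ from $\phi_{t+s}(x)$. Hence $e(s)\neq\pm\theta$. Since $e$ is continuous and $e(0)=0$, we get $|e|<\theta$.

(b) Otherwise the set contains $t,t'$ with $t'>t+1$ and $|h(t')-h(t)|<\frac1{10}$. By (a), $h(t+1)>h(t)+\frac9{10}$. So there is a last $u\in(t+1,t')$ with $h(u)=h(t)+\frac12$, and $h<h(u)$ on $(u,t']$. Now apply (a) at $u$. If $u+1\leq t'$ it gives $h(u+1)>h(u)$, and otherwise it gives $h(t')>h(t)+\frac25$. Both are impossible.
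\end{proof}

For the rest of this section $X=S$ is a closed surface with a metric of constant curvature. A {\em section} is a compact arc lying in the interior of an arc $I'$ such that $\phi$ is injective on $[-\tau,\tau]\times I'$ for some $\tau>0$. A simple closed curve with this injectivity property is a {\em closed section}. We order each section and use interval notation in it. We need the following classical facts; see \cite{abz,g} for general accounts.

\begin{enumerate}
\item[(F1)] Each regular point is interior to arbitrarily small sections \cite{w}.
\item[(F2)] (Poincar\'e--Bendixson.) In an open disc, an orbit segment between consecutive visits to a section, closed up along the section, bounds a closed disc which is positively or negatively invariant. For a flow on any surface, a point of $\Rec^+$ (resp. $\Rec^-$) cannot have its positive (resp. negative) half-orbit in an open set which embeds in the sphere.
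\item[(F3)] $\Rec^\pm=\emptyset$ on the sphere, the projective plane and the Klein bottle \cite{ma}.
\item[(F4)] If $S$ is orientable, each orbit in $\Rec$ meets a closed section.
\item[(F5)] The closure of an orbit in $\Rec^+\cup\Rec^-$ contains uncountably many orbits of $\Rec$ which are dense in that closure \cite{ch}.
\item[(F6)] Let $P\subset S$ be finite. Any family of simple arcs or loops with ends in $P$, whose interiors are pairwise disjoint and miss $P$, represents finitely many homotopy classes relative to $P$. (This follows from Euler's formula.)
\end{enumerate}

We first show that the non-recurrent points form a thin set. We code orbits by their visits to a system of sections, as is done in \cite{bw} and, for wandering points of surface flows, in \cite{a}.

\begin{lemma}\label{sections}
Suppose $\Sing$ is totally disconnected. For every $\epsilon>0$ there are pairwise disjoint sections $I_1,\dots,I_m$ of diameter less than $\epsilon$, with union $T$, such that:
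\begin{enumerate}
\item[(a)] every orbit segment missing $T$, finite or infinite, has diameter at most $\epsilon$;
\item[(b)] consecutive visits of an orbit to $T$ never lie in the same $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tau>0$ such that $\phi_t$ moves no point by more than $\epsilon/3$ for $|t|\leq\tau$. Cover $\Sing$ by finitely many disjoint open sets of diameter at most $\epsilon/3$, with union $U$. Take sections $J_1,\dots,J_l$ of diameter less than $\epsilon/3$ with $S\setminus U\subset\phi_{[-\tau/2,\tau/2]}(\bigcup J_i)$.

Successively, cut each $J_i$ into short subarcs and push them along the flow by distinct small times in $(-\tau/4,\tau/4)$, making them disjoint from one another and from the arcs already obtained. This is possible because an orbit visits the latter at a discrete set of times. Finally, add the images of all these arcs under $\phi_\eta$, where $0<\eta<\tau/4$ is smaller than the least time between two visits. This gives (b).

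If $\phi_{(a,b)}(x)$ misses $T$, then the connected set $\phi_{(a+\tau,b-\tau)}(x)$ lies in $U$ and so has diameter at most $\epsilon/3$. This gives (a).
\end{proof}

Let $f$ be the first return map to $T$. It is a bijection between two subsets $\Dom f$ and $\Ima f$ of $T$.

\begin{lemma}\label{partition}
If $\epsilon$ is small, there is a finite partition $\mathcal P$ of $\Dom f$ with the following property. For $P\in\mathcal P$, each of $P$ and $f(P)$ lies in a single arc of $T$, and for all $x,y\in P$,
\begin{equation}\label{convex}
[x,y]\cap\Dom f\subset P,\qquad f([x,y]\cap\Dom f)=[f(x),f(y)]\cap\Ima f.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the set of endpoints of the arcs $I_j$. The finitely many $x\in\Dom f$ with $x\in E$ or $f(x)\in E$ are made into singletons of $\mathcal P$. It remains to partition, for $i\neq j$, the set
$$
D=\{x\in I_i\setminus E: f(x)\in I_j\setminus E\}.
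$$
Let $\gamma_x$ be the orbit segment from $x$ to $f(x)$. If $\epsilon$ is small and $D\neq\emptyset$, one open disc contains $I_i$, $I_j$ and all the $\gamma_x$, $x\in D$. For distinct $x,y\in D$,
$$
\Lambda(x,y)=[x,y]\cup\gamma_x\cup\gamma_y\cup[f(x),f(y)]
$$
is a Jordan curve missing $E$. Let $\Delta(x,y)$ be the closed disc it bounds in that open disc, and put $\Delta(x,x)=\emptyset$. As cycles modulo $2$, $\Lambda(x,z)=\Lambda(x,y)+\Lambda(y,z)$. Hence $E\cap\Delta(x,z)$ is the symmetric difference of $E\cap\Delta(x,y)$ and $E\cap\Delta(y,z)$. The condition $E\cap\Delta(x,y)=\emptyset$ is therefore an equivalence relation on $D$ with at most $2^{\#E}$ classes. These classes complete $\mathcal P$.

Let $x\neq y$ be equivalent, and write $\Lambda,\Delta$ for their curve and disc. Each component of $T\setminus\Lambda$ contains a point of $E$, so $T\cap\Delta=[x,y]\cup[f(x),f(y)]$. For small $\eta$, the connected set $\phi_{(-\eta,0)}(I_i)$ misses $\Lambda$, because $i\neq j$. It accumulates on $E$, so it lies outside $\Delta$. The same holds for $\phi_{(0,\eta)}(I_j)$. Thus orbits enter $\Delta$ through $(x,y)$ and leave it through $(f(x),f(y))$.

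Consequently, if $z\in(x,y)\cap\Dom f$, then $\gamma_z\subset\Delta$ and $f(z)\in(f(x),f(y))$. Moreover $\Delta(x,z)\subset\Delta$, so $z$ is equivalent to $x$. In the same way, every point of $(f(x),f(y))\cap\Ima f$ comes from $(x,y)$.
\end{proof}

The {\em forward itinerary} of $x\in T$ is the empty, finite or infinite word listing the elements of $\mathcal P$ which contain $x,f(x),f^2(x),\dots$ The {\em backward itinerary} is defined likewise from $f^{-1}$ and $f(\mathcal P)$, which also satisfy (\ref{convex}).

For a word $w$ of length $n\geq1$, let $[w]$ be the set of points whose forward itinerary begins with $w$. By induction on (\ref{convex}), $f^n$ is monotone on $[w]$, and for $x,y\in[w]$,
$$
[x,y]\cap\Dom f^n\subset[w],\qquad [f^n(x),f^n(y)]\cap\Ima f^n\subset f^n[w].
$$
The {\em hull} of a subset of an arc is the smallest interval containing it. If two hulls meet, then a point of one of the two sets lies in the hull of the other. Therefore:
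\begin{enumerate}
\item[($*$)] if $w\neq w'$ have the same length $n$, then $[w]$ and $[w']$ have disjoint hulls, and so do $f^n[w]$ and $f^n[w']$.
\end{enumerate}
The count in the next proof is modeled on the classical linear bound for the complexity of interval exchanges.

\begin{lemma}\label{count}
The points of $T\setminus\Rec^+$ have only countably many forward itineraries. The same holds for $T\setminus\Rec^-$ and backward itineraries.
\end{lemma}

\begin{proof}
By symmetry we treat forward itineraries, and we need only count the infinite ones.

For a non-empty word $w$, let $A_w$ be the set of infinite itineraries which begin with $w$ and contain no other occurrence of $w$. We claim that $A_w$ is finite. Call $u$ a {\em fork} if it is the longest common prefix of two distinct elements of $A_w$. Then $f^{|u|}[u]$ meets two distinct elements $P,P'$ of $\mathcal P$, which lie in the same arc and have disjoint hulls.

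Suppose that forks $u,u'$ give the same pair $\{P,P'\}$, with $n=|u|\leq|u'|$. Let $v$ be the suffix of $u'$ of length $n$. Since $f^{|u'|}[u']\subset f^n[v]$, both $f^n[u]$ and $f^n[v]$ meet $P$ and $P'$. So their hulls intersect, and $u=v$ by ($*$). Thus $w$ occurs in $u'$ at position $|u'|-n$, which forces $u=u'$. Hence there are finitely many forks. If $L$ bounds their lengths, an element of $A_w$ is determined by its first $L+1$ letters. This proves the claim.

It remains to consider infinite itineraries $a$ in which every prefix occurs again. Let $J(a)$ be the intersection of the hulls of the sets $[w]$, where $w$ runs over the prefixes of $a$. By ($*$) the intervals $J(a)$ are pairwise disjoint, so all but countably many are single points. If $J(a)=\{x\}$, then $x$ is the only point with itinerary $a$, and these hulls shrink to $x$. Each of them contains some $f^n(x)$ with $n\geq1$. So either $x\in\Rec^+$, or $x$ is periodic and $a$ is one of the countably many periodic words.
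\end{proof}

\begin{lemma}\label{thin}
If $\Sing$ is totally disconnected, then $S\setminus(\Rec^+\cup\Rec^-)$ is thin.
\end{lemma}

\begin{proof}
Fix a small $\epsilon$. Let $x,y$ lie in the same arc of $T$ and have the same forward and backward itineraries. Let $k$ send the successive times at which $x$ visits $T$ to the corresponding times for $y$. Extend it affinely in between, and with slope one beyond a first or last visit. Corresponding visits lie in the same arc, so by Lemma \ref{sections}(a) the two orbits are $3\epsilon$-companions. Two orbits which miss $T$ and meet a common set of diameter $\epsilon$ are also $3\epsilon$-companions.

By Lemma \ref{count}, the orbits outside $\Rec^+\cup\Rec^-$ thus fall into countably many families of mutual $3\epsilon$-companions. Apply Lemma \ref{comp}.
\end{proof}

The next three lemmas are the places where finiteness of $\Sing$ is used.

\begin{lemma}\label{oneside}
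If $\Sing$ is finite, then $(\Rec^+\cup\Rec^-)\setminus\Rec$ consists of countably many orbits.
\end{lemma}

\begin{proof}
By symmetry we consider points $y\in\Rec^+\setminus\Rec^-$.

\smallskip\noindent{\em Case 1: $\alpha(y)$ is a single singularity $p$.}
Take an open disc $V$ around $p$, and cover its regular points by countably many flow boxes contained in $V$. The orbit of $y$ has a first visit to the section of one of these boxes such that the preceding half-orbit lies in $V$. If there were uncountably many such orbits, one section would contain three such first visits $y_1<y_2<y_3$. The arc $[y_1,y_3]$, the negative half-orbits of $y_1$ and $y_3$, and $p$ form a Jordan curve in $V$, which separates $S$. The orbit of $y_2$ can cross it only along $(y_1,y_3)$ and always in the same direction, hence only once. This contradicts $y_2\in\omega(y_2)$.

\smallskip\noindent{\em Case 2: $\alpha(y)$ has positive diameter.}
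Fix a system of sections for each small $\epsilon$ of the form $1/j$. For one of these systems, the orbit of $y$ contains a point of $T$ with infinite backward itinerary $a$. By Lemma \ref{count} there are countably many possibilities for $a$. So it suffices to show that the set $F$ of points with backward itinerary $a$ contains at most two points of $\Rec^+$.

Suppose it contains three, $y_1<y_2<y_3$, and let $Z=\{f^i(y_2):i\geq0\}\cap(y_1,y_3)$. By recurrence, $Z$ is infinite and has no isolated points. Its points have infinite backward itineraries, so $Z\subset F$ by (\ref{convex}). Hence $a$ is periodic. If $n$ is its least period, then $f^{-n}$ maps $F$ monotonically into itself, and for $i\geq0$ we have $f^i(y_2)\in F$ exactly when $n$ divides $i$. Since $f^{-2n}$ is increasing on $F$, the sequences $(f^{2in}(y_2))_i$ and $(f^{(2i+1)n}(y_2))_i$ are monotone. So $Z$ has at most two accumulation points, a contradiction.
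\end{proof}

\begin{lemma}\label{closed}
If $\Sing$ is finite, then $\Conn$ is closed.
\end{lemma}

\begin{proof}
Let $I$ be a section. An orbit in $\Conn$ meets $I$ finitely often, and at most two such orbits meet $\partial I$. Apply (F6), with $P=\Sing\cup\partial I$, to the closures of the other regular orbits in $\Conn$. All crossings of $I$ have the same direction, so their number is an algebraic intersection number and depends only on the homotopy class. Hence the number of visits to $I$ is bounded on $\Conn$.

If $\omega(y)$ or $\alpha(y)$ contains a regular point, then the orbit of $y$ crosses the interior of some section infinitely often. Points sufficiently near $y$ cross it any prescribed number of times, so $y\notin\overline{\Conn}$. Thus for $y\in\overline{\Conn}$ both limit sets are connected subsets of $\Sing$, that is, single points.
\end{proof}

\begin{lemma}\label{unbounded}
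If $\Sing$ is finite, there is $\delta>0$ such that $h$ is unbounded in every $\delta$-tracing $(x,y,h)$ with $x\notin\Conn$ and $y\in\Rec$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that the balls $B(p,2r)$, $p\in\Sing$, are disjoint discs which miss $\Rec$ unless $p\in\overline{\Rec}$. Let $K$ be the complement of the union of the balls $B(p,r)$, and take $\delta<r$ from Lemma \ref{rigid}.

Let $(x,y,h)$ be a $\delta$-tracing with $y\in\Rec$ and $h$ bounded. By Lemma \ref{rigid}(b), $\phi_{h(t)}(y)$ stays in one ball $B(p,r)$ for large $t$. Hence $p\in\overline{\Rec}$ and $\omega(x)\subset B(p,2r)$.

If $\omega(x)\neq\{p\}$, it contains a regular point. Two late consecutive visits of $x$ to a small section through that point give, by (F2), a positively or negatively invariant closed disc $\Delta\subset B(p,2r)$ with no singularity on its boundary. By Brouwer's theorem $\Delta$ contains a singularity, so $p$ is interior to $\Delta$. Then $\Delta$ contains a half-orbit of a point of $\Rec$, contradicting (F2). So $\omega(x)=\{p\}$. Likewise $\alpha(x)$ is a point, and $x\in\Conn$.
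\end{proof}

We now turn to the recurrent orbits, which we study in the universal cover. On the torus, call the lifts to $\R^2$ of the orbits in $\Rec$ {\em lines}. The following is a version of Poincar\'e's semiconjugacy which allows singularities.

\begin{lemma}\label{height}
Let $S$ be the torus and $\ell_0$ a line. Every line is properly embedded, and so has a left and a right side. There are an injective homomorphism $\rho:\Z^2\to\R$ and a continuous function $H:\R^2\to\R$, constant on orbits, such that:
\begin{enumerate}
\item[(a)] $H(gz)=H(z)+\rho(g)$ for $g\in\Z^2$, and $H=0$ on $\ell_0$;
\item[(b)] for every line $\ell$, $H\leq H(\ell)$ on its left and $H\geq H(\ell)$ on its right;
\item[(c)] $H$ is constant on every connected set missing all the lines $g\ell_0$;
\item[(d)] each level set of $H$ contains at most two lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a closed section $C$ meeting the projection of $\ell_0$. That orbit crosses $C$ repeatedly in one direction, so $C$ does not separate $S$, and $S\setminus C$ is an annulus. Number the lifts $C_n$, $n\in\Z$, in the direction of the flow. Then $gC_n=C_{n+\kappa(g)}$ for a surjective homomorphism $\kappa:\Z^2\to\Z$.

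By (F2), no half-orbit of a point of $\Rec$ stays in $S\setminus C$. So every line crosses each $C_n$ exactly once, in order, and is properly embedded. The lines are totally ordered from left to right, like their crossing points on $C_0$, and this order is invariant under $\Z^2$.

The lines $g\ell_0$ are distinct, since their projection is not periodic. They therefore define an invariant total order on $\Z^2$, which by recurrence has no least positive element. An invariant total order on $\Z^2$ is either lexicographic in some basis, and then has a least positive element, or is induced by an injective homomorphism $\rho:\Z^2\to\R$. So we are in the second case, and $\rho(\Z^2)$ is dense. Put
$$
H(z)=\sup\{\rho(g): z\text{ lies on the right of }g\ell_0\}.
$$
This is finite, since $z$ lies between two translates of $\ell_0$ by elements of $\ker\kappa$. Invariance under the flow and (a)--(c) follow from the definition and the density of $\rho(\Z^2)$. If $\rho(g)<H(z)<\rho(g')$, then $z$ lies in the open strip between $g\ell_0$ and $g'\ell_0$, where $\rho(g)\leq H\leq\rho(g')$. So $H$ is continuous.

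Finally, suppose that lines $\ell_1<\ell_2<\ell_3$ have the same level. Recurrence gives $g\neq0$ with $\ell_1<g\ell_2<\ell_3$. Then $\rho(g)=0$ by (a) and (b), which is impossible.
\end{proof}

\begin{lemma}\label{transitive}
If $\phi$ is a transitive flow of the torus and $\Sing$ is totally disconnected, then $\Rec$ is thin.
\end{lemma}

\begin{proof}
Let $z$ have a dense orbit. Compact orbit segments are nowhere dense, so $S=\alpha(z)\cup\omega(z)$ and $z\in\Rec^+\cup\Rec^-$. By (F5) we can apply Lemma \ref{height} to a line $\ell_0$ with dense projection.

A line meets a lifted section at most once, since otherwise (F2) would confine half of it to a compact disc. By density, any two points of a lifted section are thus separated by two different lines $g\ell_0$. So $H$ is injective, hence strictly monotone, on each lifted section.

Take $I_1,\dots,I_m$ from Lemma \ref{sections} for a small $\epsilon$. Enlarge them at both ends to disjoint sections $I'_j$ of diameter less than $\epsilon$. There is $\eta>0$ such that, for all lifts $\tilde I_j\subset\tilde I'_j$, the values of $H$ at the two ends of $\tilde I'_j$ lie on opposite sides of $H(\tilde I_j)$, at distance more than $\eta$ from it.

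Let $\ell\neq\ell'$ be lines with $|H(\ell)-H(\ell')|\leq\eta$. If either of them meets a lift $\tilde I_j$, then one end of $\tilde I'_j$ is on the left of both and the other is on the right of both. So $\tilde I'_j$ contains an arc crossing the strip between $\ell$ and $\ell'$. These arcs are pairwise disjoint and each separates the two ends of the strip. Hence $\ell$ and $\ell'$ meet them in the same order. The meeting times are discrete, and they are unbounded in both directions by Lemma \ref{sections}(a). Between two consecutive arcs neither projected orbit meets $T$. Interpolating the meeting times, we see that the projections of $\ell$ and $\ell'$ are $3\epsilon$-companions.

Since countably many intervals of length $\eta$ cover $\R$, Lemma \ref{comp} ends the proof.
\end{proof}

In all other cases the recurrent orbits separate from one another. The next lemma allows any singular set. Its first case uses the asymptotic directions of Weil, Markley, Aranson and Grines (see \cite{abz}).

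\begin{lemma}\label{separate}
Suppose that $S$ is not the torus, or that some orbit in $\Rec$ is not dense. Then there is $\delta>0$ such that, for every $x\in S$, the points $y\in\Rec$ admitting a $\delta$-tracing $(x,y,h)$ with $h$ unbounded lie in countably many orbits.
\end{lemma}

\begin{proof}
We take $\delta$ smaller than the injectivity radius. Once a lift $\tilde x$ of $x$ to a covering surface is fixed, each $\delta$-tracing $(x,y,h)$ lifts to a $\delta$-tracing $(\tilde x,\tilde y,h)$. By (F3) there are two cases.

\smallskip\noindent{\em Case 1: $S$ is hyperbolic.}
Recurrence lifts to double covers: if $\iota$ is the deck involution and $\iota(z)\in\omega(z)$, then $z\in\omega(\iota(z))\subset\omega(z)$. So we can assume that $S=\mathbb D/G$ is orientable, where $\mathbb D$ is the Poincar\'e disc. Let $R\subset\mathbb D$ be the preimage of $\Rec$.

Each $z\in R$ has limits $\xi^\pm(z)=\lim_{t\to\pm\infty}\phi_t(z)\in\partial\mathbb D$. Indeed, by (F4) its projection crosses a closed section $C$ infinitely often, so $C$ is non-separating and hence essential. Each lift of $C$ separates $\mathbb D$ and is crossed at most once by an orbit. These lifts stay at bounded distance from the lifts of a closed geodesic, so the Euclidean diameters of those successively crossed by $z$ tend to zero. After each crossing the orbit stays in the region cut off by that lift, and the diameters of these regions also tend to zero. This gives $\xi^+(z)$, and similarly $\xi^-(z)$. By (F2), it follows that an orbit in $R$ meets a lifted section at most once.

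We claim that, for $\xi\in\partial\mathbb D$, a lifted section contains at most two points of $R$ with $\xi^+=\xi$. Suppose it contains three, $z_1<z_2<z_3$. The arc $[z_1,z_3]$, the positive half-orbits of $z_1$ and $z_3$, and $\xi$ bound a Jordan domain whose closure meets $\partial\mathbb D$ only at $\xi$. Orbits cross $(z_1,z_3)$ either all inwards or all outwards. So there is a sign $\sigma$ such that $\xi^\sigma=\xi$ on $R\cap(z_1,z_3)$.

By recurrence, $\phi_{t_n}(z_2)=g_nw_n$ with $t_n\to\infty$, $g_n\in G$, $w_n\in R\cap(z_1,z_3)$ and $w_n\to z_2$. Then
$$
\xi=\xi^\sigma(z_2)=g_n\xi^\sigma(w_n)=g_n\xi.
$$
The stabilizer $G_\xi$ is trivial or infinite cyclic, so $\mathbb D/G_\xi$ is a disc or an annulus. The image of $z_2$ there is non-periodic and belongs to its own $\omega$-limit set. This contradicts (F2) and proves the claim. The same holds for $\xi^-$. Since countably many lifted sections meet all regular orbits, only countably many orbits in $R$ have a given end $\xi$.

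Let $L$ be the set of accumulation points in $\partial\mathbb D$ of the orbit of $\tilde x$. If $(\tilde x,\tilde y,h)$ is a $\delta$-tracing with $\tilde y\in R$, then $L\subset\{\xi^+(\tilde y),\xi^-(\tilde y)\}$. If $h$ is unbounded, then $L\neq\emptyset$. So any fixed point $\xi$ of the set $L$ is an end of all the orbits under consideration, and there are countably many of them.

\smallskip\noindent{\em Case 2: $S$ is the torus.}
Apply Lemma \ref{height} to a line $\ell_0$ with non-dense projection, and keep the notation $C_n$, $\kappa$ of its proof. By (c) and (a) there are $c\in\R^2$ and $\delta>0$ such that $H$ is constant on each ball $B(gc,2\delta)$. Let $(\tilde x,\tilde y,h)$ be a $\delta$-tracing with $\tilde y$ on a line and $h$ unbounded. By (d) it suffices to prove that $H(\tilde y)=H(\tilde x)$.

Suppose that $4\eta=|H(\tilde y)-H(\tilde x)|>0$. By symmetry we can assume $\sup h=+\infty$. The point $c$ lies between two lines whose levels differ from $H(c)$ by less than $\eta$. Follow a straight segment $\beta$ from $c$ until it first meets one of them, say $\ell$. Let $\Lambda$ be the properly embedded ray formed by $\beta$ and the positive half of $\ell$ starting at the end of $\beta$. Then $|H-H(c)|<\eta$ on $\beta\cup\ell$.

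Let $\sigma_t$ be the segment from $\phi_t(\tilde x)$ to $\phi_{h(t)}(\tilde y)$. Since $\rho$ is injective, every open interval contains values $\rho(g)$ with $\kappa(g)$ arbitrarily large. So we can choose $g$ such that $g\Lambda$ misses $\sigma_0$ and the values of $H$ on $g(\beta\cup\ell)$ lie strictly between $H(\tilde x)$ and $H(\tilde y)$. The endpoints of $\sigma_t$ then never touch $g\Lambda$, and they are on opposite sides of $g\ell$.

When $h(t)$ is large, $\sigma_t$ lies beyond any prescribed $C_n$, so it misses $g\beta$ and the negative half of $g\ell$. Its intersection number modulo $2$ with $g\Lambda$ is then $1$, while that of $\sigma_0$ is $0$. Hence some $\sigma_t$ passes through the origin $gc$ of the ray. That segment lies in $B(gc,2\delta)$, so $H(\tilde x)=H(\tilde y)$, a contradiction.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
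By Lemmas \ref{thin}, \ref{oneside} and \ref{comp}, the set $S\setminus\Rec$ is thin. If $\phi$ is a transitive flow of the torus, then $S$ itself is thin by Lemma \ref{transitive}, so there is no expansive measure.

Assume we are not in that case. An expansive measure satisfies (B1) by Lemma \ref{nbhd}. It satisfies (B2) and (B3) because thin sets are null.

Conversely, let $\mu$ satisfy (B1)--(B3). Choose $\delta$ as in Lemmas \ref{unbounded} and \ref{separate}. By (B1) and Lemma \ref{closed}, we can also require that no point of $\Conn$ be within $\delta$ of $\supp(\mu)$. If $x\in\Conn$, then $\Gamma_\delta(x)$ misses $\supp(\mu)$. If $x\notin\Conn$, then $\Gamma_\delta(x)\cap\Rec$ lies in countably many orbits by those two lemmas, so $\mu(\Gamma_\delta(x))=0$ by (B2) and (B3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
Necessity follows from Theorem \ref{main}. For sufficiency, (F5) shows that $\Rec$ contains uncountably many orbits. So it meets some section in an uncountable Borel set, which contains a Cantor set. A non-atomic measure on that Cantor set satisfies (B1) and (B2). It satisfies (B3) because an orbit meets a section in a countable set.
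\end{proof}

\begin{proof}[Proof of Theorem \ref{td}]
This follows from Lemma \ref{thin} and (F3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Suppose there is such a measure. By (A1) there are no singularities, so $S$ has Euler characteristic zero. By Theorem \ref{main} and (F3), $\Rec$ is dense, $S$ is the torus and $\phi$ is not transitive. But then Lemma \ref{height}(c) and (d) give a ball in $\R^2$ meeting at most two lines, so $\Rec$ is not dense.
\end{proof}

\begin{proof}[Construction of Example \ref{ex1}]
Let $\psi$ be a Denjoy flow of the torus, generated by a $C^1$ vector field. Let $M$ be its exceptional minimal set and fix $p\in M$. For each $n\geq1$, minimality and compactness give a finite cover of $M$ by non-empty relatively open sets $U$, each with times $a<0<b$ such that
$$
\psi_a(U)\cup\psi_b(U)\subset B(p,1/n),\qquad \operatorname{diam}\psi_t(U)\leq1/n\quad(a\leq t\leq b).
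$$
Choose points $x_U\in U$, for all $n$ and $U$, on pairwise distinct orbits not containing $p$. The points $\psi_a(x_U)$ and $\psi_b(x_U)$, together with $p$, form a countable compact set $Z$. Multiply the vector field by a smooth non-negative function vanishing exactly on $Z$, and let $\phi$ be the resulting flow. It is not transitive, it has non-trivial recurrence, and $\Rec^\pm\subset M$.

The $\phi$-orbit of $x_U$ is $\psi_{(a,b)}(x_U)$. Matching equal $\psi$-times shows that $\Gamma_{1/n}(x_U)$ contains every point of $U$ whose $\psi$-orbit misses $Z$. The remaining points of $M$ lie on countably many $\phi$-orbits. So $M$ is thin, and by Theorem \ref{td} there is no expansive measure.
\end{proof}

\begin{proof}[Construction of Example \ref{ex2}]
Take smooth vector fields $V_1,V_2,\dots$ on $\R/\Z$ with $|V_n|\leq\frac14$ and the following property. For any two disjoint closed arcs with rational ends and either sign, some $V_n$ vanishes on the first arc and equals $\pm\frac14$ on the second. Regard them as periodic fields on $\R$. Define lifts $F_s:\R\to\R$ of circle diffeomorphisms, smooth in $s\in\R$, as follows:
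\begin{itemize}
\item $F_s$ is the identity for $s\leq1$;
\item on $[2n-1,2n]$, $F_s$ is a translation whose length is non-decreasing and goes from $2n-2$ to $2n$;
\item on $[2n,2n+1]$, $F_s-2n$ is the time-$b(s)$ map of $V_n$, where $b(s)\in[0,1]$ goes from $0$ to $1$ and back to $0$.
\end{itemize}
Embed $\R/\Z\times[-1,1]$ in the sphere, and let $(\vartheta,s)$ denote the point $(\vartheta,\tanh s)$ of its interior. The curves $s\mapsto(F_s(c),s)$ foliate this open annulus. Their tangent field, multiplied by a positive function decaying fast enough at the boundary, extends by zero to a $C^\infty$ field on the sphere. Let $\phi$ be its flow and $\mu$ the Lebesgue measure of the circle $\{s=0\}$.

Choose $\delta$ so that points within $\delta$ of this circle lie in $\{|s|<1\}$, and so that the $\vartheta$-coordinates of $\delta$-close points of the annulus differ by less than $\frac1{10}$. Let $(x,y,h)$ be a $\delta$-tracing with $y=(c',0)$. Then $x=(c,s_0)$ with $|s_0|<1$, and we can take $|c-c'|<\frac1{10}$. Let $u(t)$ and $v(t)$ be the $s$-coordinates of $\phi_t(x)$ and $\phi_{h(t)}(y)$. By continuity,
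$$
|F_{u(t)}(c)-F_{v(t)}(c')|<\tfrac1{10},\qquad\forall t\in\R.
$$
Since $u$ increases to $\infty$, also $v(t)\to\infty$ as $t\to\infty$.

Suppose $c\neq c'$. One of the arcs $[c'-\frac14,c']$ and $[c',c'+\frac14]$ misses $c$. So for some $n$ the time-one map of $V_n$ moves $c'$ by $\pm\frac14$, while $V_n(c)=0$. There are then $s_1<s_2$ in $[2n,2n+1]$ with $F_{s_1}(c')-F_{s_2}(c')=\frac14$. Let $t_1<t_2$ be the first positive times at which $v$ equals $s_1$ and $s_2$. Then $F_{u(t_1)}(c)>F_{u(t_2)}(c)$, and both numbers are within $\frac12$ of $c+2n$. The latter forces $u(t_1),u(t_2)\in[2n-1,2n+2]$. But $s\mapsto F_s(c)$ is non-decreasing on this interval, a contradiction.

So each $\Gamma_\delta(x)$ contains at most one point of the circle, and $\mu$ is expansive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Necessity is in \cite{cm}. Let $\mu$ be invariant and satisfy (A1) and (A2). Then $K=\supp(\mu)$ is a compact invariant set without singularities, and $\mu(\Rec)=1$ by Poincar\'e recurrence. Also $\mu$ vanishes along the orbits, since a non-periodic regular orbit is a disjoint union of infinitely many segments of equal measure.

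If $S$ is the torus, no orbit in $K\cap\Rec$ is dense, for otherwise $K=S$ and $\phi$ is an excluded flow. So Lemma \ref{separate} applies. By Lemma \ref{rigid}(b), for small $\delta$ the function $h$ is unbounded in every $\delta$-tracing $(x,y,h)$ with $y\in K$. Hence $\Gamma_\delta(x)\cap K\cap\Rec$ lies in countably many orbits, and $\mu(\Gamma_\delta(x))=0$ for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erg}]
Say that $y,z$ are {\em $(t,\epsilon)$-matchable} if there are measurable sets $A,A'\subset[0,t]$ of length greater than $(1-\epsilon)t$ and an increasing absolutely continuous surjection $k:A\to A'$ such that
$$
|k'(s)-1|<\epsilon\quad\text{and}\quad d(\phi_s(y),\phi_{k(s)}(z))<\epsilon,\qquad\forall s\in A.
$$
Trilles \cite{t} proved that an ergodic measure is loosely Kronecker if and only if the Feldman--Katok pseudometric vanishes on a set of full measure. In particular, $\mu$ is loosely Kronecker if for every $\epsilon>0$ there is a set of full measure any two points of which are $(t,\epsilon)$-matchable for all large $t$.

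Since (A1) is necessary, we must verify this condition when $\mu$ satisfies (A1) and is not expansive. Fix $\epsilon>0$. Choose $0<\theta<\min\{\frac1{10},\frac\epsilon3\}$ such that $\phi_s$ moves no point by more than $\epsilon/4$ for $|s|\leq2\theta$. Take $\delta<\epsilon/4$ from Lemma \ref{rigid} for $K=\supp(\mu)$. Some $\Gamma_\delta(x)\cap K$ contains a compact set $Y$ of positive measure.

For $y\in Y$ take a $\delta$-tracing $(x,y,h)$, and let $k_y$ be the piecewise affine function which agrees with $h$ at the integers. By Lemma \ref{rigid}(a), its slopes are within $\theta$ of $1$ and $|k_y-h|\leq2\theta$. Hence $d(\phi_s(x),\phi_{k_y(s)}(y))<\epsilon/2$ for all $s$.

For $y,z\in Y$, the homeomorphism $k=k_z\circ k_y^{-1}$ therefore has slopes within $3\theta$ of $1$, and $d(\phi_s(y),\phi_{k(s)}(z))<\epsilon$ for all $s$. Composing with translations gives such a homeomorphism for any two points of $\phi_\R(Y)$, a set of full measure by ergodicity. Let $A$ be $[0,t]\cap k^{-1}([0,t])$ with the corners of $k$ removed. Both $A$ and $k(A)$ have length at least $(1-3\theta)t-O(1)$. So the two points are $(t,\epsilon)$-matchable for large $t$.

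For the converse, consider a special flow over an irrational rotation with integrable roof $r>0$. By Kochergin's theorem \cite{k}, $r$ is measurably cohomologous to a continuous function with the same integral. By unique ergodicity, a long Birkhoff average of that function is positive, and it is still continuous and cohomologous to $r$. Cohomologous roofs give isomorphic special flows. The new special flow is a transitive continuous flow of the torus without singularities, so it has no expansive measure by Theorem \ref{main}.
\end{proof}

\end{document}
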